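\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Creation of Universes in the Interacting Third Quantized Ho\v{r}ava-Lifshitz Theory of Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the number of closed universes created in third quantized Ho\v{r}ava-Lifshitz cosmology without detailed balance, treating the interactions between universes non-perturbatively. In the free theory this number grows exponentially with the inverse of the cosmological constant $\Lambda$. We prove that every stable polynomial interaction gives a unitary evolution to out states and reduces this number to at most a constant times $\Lambda^{-3/2}$. For the interaction $\lambda_3\phi^3/3+\lambda_4\phi^4/4$ we find the exact asymptotics. As $\Lambda\to0$ the number of universes becomes sharply peaked at $2\ln2/(\pi\lambda_4\sqrt\Lambda)$. This value does not depend on the initial state of the multiverse, on the cubic coupling, or on the higher curvature couplings. Thus the interactions remove both the ambiguity in the choice of vacuum and the non-integrable peak at zero cosmological constant.
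\end{abstract}

\section{Introduction}

A solution of the Wheeler-DeWitt equation describes one universe \cite{dewitt}. In third quantization this solution becomes an operator whose quanta are universes, and non-linear terms in the equation allow them to split and join \cite{gs}. The scale factor serves as time. As the potential depends on it, an empty state evolves into a state with many universes.

The number of universes has been calculated in many free models \cite{rubakov,hm,fkps,camp}, and the subject is reviewed in Ref.~\cite{rp}. For closed universes the frequency of the field is imaginary over a long interval, so the mean number is exponentially large in $1/\Lambda$ \cite{rubakov,fkps,camp}. The same exponential underlies the arguments of Baum, Hawking and Coleman for a vanishing cosmological constant \cite{bhc}. Less is known about interacting models. Schemes with coupled universes have been studied \cite{abbr}, and it has been observed that a potential for the third quantized field can break its symmetry \cite{zhuk,bm}. We know of no non-perturbative calculation of the number of closed universes with a self-interaction.

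Ho\v{r}ava-Lifshitz gravity adds higher spatial derivatives to general relativity \cite{horava}, and it can be formulated without detailed balance \cite{svw}. Faizal third quantized its minisuperspace model \cite{faizal}. He obtained the wavefunction of the free multiverse and wrote the number of universes as $|\nu(a)|^2$. Here $\nu(a)$ is a Bogoliubov coefficient, which was left unevaluated and which depends on the choice of vacuum. He then introduced $\phi^3$ and $\phi^4$ interactions at the lowest order of perturbation theory. However, the free field becomes exponentially large, so no fixed interaction remains a perturbation when $\Lambda$ is small.

In this paper we will treat these interactions without expanding in the couplings. We will show that under the barrier the field leaves the unstable point $\phi=0$ and settles at the bottom of a double well. The wells merge when the scale factor reaches the de Sitter radius. Almost all the universes are created there, in a process governed by the second Painlev\'e equation.

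We will use the connection formulas of Its and Kapaev for that equation \cite{ik}. They imply that a classical trajectory starting at the bottom of a merging well acquires an action proportional to $\ln2/\pi$. This was shown for a many-particle Landau-Zener model by Itin and T\"orm\"a \cite{it}, following Ref.~\cite{vain}. The opposite passage is discussed in Ref.~\cite{tyagi}. Our task is to prove that the quantum multiverse, started in an arbitrary state of bounded energy, selects this trajectory, and that improbable histories do not change the mean number of universes.

\section{Wheeler-DeWitt Equation Without Detailed Balance}

For a closed Friedmann-Robertson-Walker universe with scale factor $a$, the Wheeler-DeWitt equation of Ref.~\cite{faizal} has the form
\begin{equation}
\phi''+\omega^2(a)\phi=0,\qquad \omega^2=c_4a^4-c_2a^2+c_0+c_{-2}a^{-2}.
\end{equation}
The coefficient $c_4$ is proportional to the cosmological constant, and $c_2$ comes from the scalar curvature. We take both to be positive, as they are for a positive cosmological constant and a kinetic coupling $\lambda>1/3$. The terms quadratic and cubic in the curvature give $c_0$ and $c_{-2}$, which may have either sign. After the rescaling $a\to c_2^{-1/4}a$, $\phi\to c_2^{-1/8}\phi$, we have
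\begin{equation}
\omega^2(a)=\Lambda a^4-a^2+r+\frac{s}{a^2},\qquad \Lambda=c_4c_2^{-3/2},
\end{equation}
where $r$ and $s$ are fixed real numbers.

For small $\Lambda$, let $a_*$ be the largest zero of $\omega^2$ and let $k$ be the slope there,
\begin{equation}
a_*=\Lambda^{-1/2}(1+O(\Lambda)),\qquad k=(\omega^2)'(a_*)=2\Lambda^{-1/2}(1+O(\Lambda)).
\label{k}
\end{equation}
Below, $c$ and $C$ denote positive constants independent of $\Lambda$, and $A\asymp B$ means $cB\le A\le CB$. Factoring out the zero, we get for $a\ge a_*/2$
\begin{equation}
\omega^2=k(a-a_*)\varrho(a),\qquad \varrho\asymp(a/a_*)^3,\qquad |\partial_a^j\varrho|\le C_j\varrho\,a^{-j},
\label{factor}
\end{equation}
with $\varrho(a_*)=1$. The frequency $\omega$ is real and increasing for $a>a_*$.

In the free theory the usual WKB estimate \cite{rubakov,camp} for the mean number of universes gives
\begin{equation}
\ln N_{\rm free}\sim2\int_0^{1/\sqrt\Lambda}a\sqrt{1-\Lambda a^2}\,da=\frac{2}{3\Lambda}.
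\label{free}
\end{equation}
We quote this only for comparison. In the next section we will see that no stable interaction allows such growth.

\section{Third Quantization With Interactions}

The third quantized action and Hamiltonian are
\begin{equation}
\mathcal S=\int da\left[\frac{\phi'^2}{2}-\frac{\omega^2\phi^2}{2}-V(\phi)\right],\qquad
\mathcal H(a)=\frac{p^2}{2}+\frac{\omega^2\phi^2}{2}+V(\phi),
\end{equation}
where $p=-i\partial_\phi$. We call $V$ stable if it is a real polynomial of even degree, with positive leading coefficient and no terms of degree below three. A purely cubic interaction is unbounded below and is excluded. The wavefunction of the multiverse obeys $i\partial_a\Phi=\mathcal H\Phi$. The varying term $\phi^2$ and its commutator with $\mathcal H$ are of lower order than $\mathcal H$, so this evolution is unitary and preserves the Schwartz space \cite{mr}. This justifies the differentiation of all the expectation values below.

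We fix $a_0>0$ and $\mathcal E_0>0$. The initial state $\Phi_0=\Phi(a_0)$ may be any normalized Schwartz function with
\begin{equation}
\av{p^2+\phi^{\deg V}}\le\mathcal E_0 .
\label{init}
\end{equation}
It may depend on $\Lambda$. The state of nothing in Ref.~\cite{faizal} is the ground state of an oscillator with a chosen frequency $\omega_0$, and so it is of this kind. Our constants may depend on $a_0,\mathcal E_0,r,s$ and $V$.

Let $|n,\omega\rangle$ be the $n$th state of the oscillator with frequency $\omega$, and let $|n\rangle=|n,1\rangle$. The probability of finding $n$ large universes, and their mean number, are
\begin{equation}
P_n=\lim_{a\to\infty}|\langle n,\omega(a)|\Phi(a)\rangle|^2,\qquad N=\sum_n nP_n .
\end{equation}

\begin{theorem}
Let $V$ be stable. For every $\Lambda>0$ the limits $P_n$ exist, and there is a unitary operator $\mathcal U$ such that $P_n=|\langle n|\mathcal U\Phi_0\rangle|^2$. For small $\Lambda$ we have $N\le C\Lambda^{-3/2}$.
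\end{theorem}

\begin{theorem}
Let $V=\lambda_3\phi^3/3+\lambda_4\phi^4/4$, with fixed real $\lambda_3$ and fixed $\lambda_4>0$, and let
\begin{equation}
N_*=\frac{2\ln2}{\pi\lambda_4\sqrt\Lambda}.
\end{equation}
Then, uniformly over the initial states satisfying Eq.~(\ref{init}),
\begin{equation}
\lim_{\Lambda\to0}\sum_nP_n\left|\frac{n}{N_*}-1\right|=0 .
\label{main}
\end{equation}
In particular $N/N_*\to1$.
\end{theorem}

We prove Theorem 1 here and Theorem 2 in Sections 4--7. Both proofs use the scaling transformation familiar from the time-dependent oscillator \cite{lr}. For a constant $\phi_c$ and a positive function $v(a)$, put
\begin{equation}
\phi=\phi_c+vy,\qquad \Phi=v^{-1/2}e^{ivv'y^2/2}\psi(y,a).
\end{equation}
Then $p$ becomes $-iv^{-1}\partial_y+v'y$, and
\begin{equation}
i\partial_a\psi=\left[-\frac{\partial_y^2}{2v^2}+\frac{vv''}{2}y^2+\frac{\omega^2\phi^2}{2}+V(\phi)\right]\psi .
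\label{frame}
\end{equation}

In the region where $\omega$ is large and increasing, we choose $\phi_c=0$ and $v=\omega^{-1/2}$. The operator in Eq.~(\ref{frame}) is then $\omega J+vv''y^2/2$, where
\begin{equation}
J=J_0+\omega^{-1}V(\omega^{-1/2}y),\qquad J_0=\tfrac12(-\partial_y^2+y^2).
\end{equation}
In the original variables,
\begin{equation}
\omega J=\frac12\Big(p+\frac{\omega'}{2\omega}\phi\Big)^2+\frac{\omega^2\phi^2}{2}+V .
\label{Jorig}
\end{equation}
For stable $V$, both $V$ and $V+\phi V'/2$ are bounded below by $-C\phi^2$. Hence $J\ge(1-C\omega^{-2})J_0$, and
\begin{equation}
\partial_aJ=-\frac{\omega'}{\omega^2}\Big(V+\frac{\phi V'}{2}\Big)\le C\frac{\omega'}{\omega^3}J_0 .
\end{equation}
We also have $\pm i[y^2/2,J]\le J_0$. So $d\av J/da\le C(\omega'\omega^{-3}+|vv''|)\av J$. For $a\ge\bar a$, with $\omega(\bar a)$ large, this gives
\begin{equation}
\av{J_0}_a\le e^{CR(\bar a)}\av J_{\bar a},\qquad R(\bar a)=\omega(\bar a)^{-2}+\int_{\bar a}^\infty|vv''|\,da .
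\label{Jbound}
\end{equation}

Now define unitary operators by $\mathcal U(a)\Phi_0=\exp(iJ_0\int_{\bar a}^a\omega\,da)\,\psi(a)$. For fixed $\Lambda$,
\begin{equation}
\|\partial_a\,\mathcal U(a)^\dagger|n\rangle\|=\big\|\big(V(\omega^{-1/2}y)+\tfrac12vv''y^2\big)|n\rangle\big\|=O(a^{-3}).
\end{equation}
Thus $\mathcal U(a)^\dagger$ converges strongly, and $\mathcal U(a)$ converges weakly. By Eq.~(\ref{Jbound}), the vectors $\mathcal U(a)\Phi_0$ stay in a compact set when $\Phi_0$ is a Schwartz function. So $\mathcal U(a)$ also converges strongly, and its limit $\mathcal U$ is unitary. As $vv'\to0$, we get $P_n=|\langle n|\mathcal U\Phi_0\rangle|^2$. By Fatou's lemma, the right side of Eq.~(\ref{Jbound}) is an upper bound for $N$.

For small $\Lambda$ and $a>a_*$, Eq.~(\ref{factor}) gives $|vv''|\le Ck^{-1/2}(a-a_*)^{-5/2}$. Therefore
\begin{equation}
R(a_*+Xk^{-1/3})\le C\big(X^{-3/2}+k^{-2/3}\big),\qquad X\ge1 .
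\label{R}
\end{equation}
On $[a_0,2a_*]$ both $|\omega^2|$ and the total variation of $\omega^2$ are at most $Ca_*^2$. Since $V\ge c\phi^4-C$, we can choose the constant in $\mathcal E=\av{\mathcal H}+Ca_*^4$ so that $\mathcal E\ge1+c\av{\phi^2}^2$. Then
\begin{equation}
|\mathcal E'|=\tfrac12|(\omega^2)'|\av{\phi^2}\le C|(\omega^2)'|\sqrt{\mathcal E},
\label{energy}
\end{equation}
and so $\mathcal E(2a_*)\le Ca_*^4$. At $a=2a_*$ we have $\omega\asymp a_*$, and Eq.~(\ref{Jorig}) gives $\av J\le Ca_*^3$. Equations (\ref{Jbound}) and (\ref{R}) now give $N\le Ca_*^3$. This proves Theorem 1.

\section{The Multiverse Under the Barrier}

From now on $V$ is the interaction of Theorem 2. Under the barrier we use Eq.~(\ref{frame}) with
\begin{equation}
\phi_c=-\frac{\lambda_3}{2\lambda_4},\qquad v=\frac{m}{\sqrt{\lambda_4}},\qquad m^2=\lambda_4\phi_c^2-\omega^2 .
\end{equation}
We introduce a time $\tau$ by $d\tau=m\,da$, and denote its derivative by a dot. We also put
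\begin{equation}
h=\frac{\lambda_4}{m^3},\qquad \nu=-\frac{\phi_c}{v},\qquad \gamma=\frac{3m'}{m^2},\qquad \delta=\frac{m''}{m^3},
\end{equation}
so that $\dot h=-\gamma h$ and $\dot\nu=-\gamma\nu/3$. Let $\Op$ be Weyl quantization with $\Op(\eta)=\hat\eta=-ih\partial_y$. Up to a phase, Eq.~(\ref{frame}) becomes
\begin{equation}
ih\dot\psi=\big(H+\tfrac12\delta y^2\big)\psi,\qquad H=\Op(e_\nu),
\end{equation}
where
\begin{equation}
e_\nu=\frac{\eta^2}{2}+W_\nu(y),\qquad W_\nu=\frac{(y^2-1)^2}{4}+\nu\Big(y-\frac{y^3}{3}\Big).
\end{equation}
Since $W_\nu'=(y-\nu)(y^2-1)$, the minima stay at $y=\pm1$. The maximum is at $y=\nu$, which is the point $\phi=0$. The parameters $h$ and $\nu$ will be small wherever we use these variables.

We write $\av b$ for the expectation value of $\Op(b)$. The potential is quartic, so the Moyal expansion terminates, and
\begin{equation}
\frac{d}{d\tau}\av b=\av{Db}+\frac{h^2}{24}\av{W_\nu'''\partial_\eta^3b}.
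\label{moyal}
\end{equation}
Here
\begin{equation}
Db=\partial_\tau b+\{e_\nu,b\}-(\gamma\eta+\delta y)\partial_\eta b,\qquad \{e_\nu,b\}=\eta\partial_yb-W_\nu'\partial_\eta b .
\end{equation}
The term with $\gamma$ comes from the variation of $h$. It acts as a friction when $\gamma>0$. Our symbols will be at most quadratic in $\eta$ outside a fixed compact set, so the last term of Eq.~(\ref{moyal}) is bounded by $h^2$ times a seminorm of $b$.

All our symbols obey $|\partial^\alpha b|\le C_\alpha(1+e_0)$. For such symbols and small $h$, the sharp G\aa rding inequality states that
\begin{equation}
b\ge0\quad\Longrightarrow\quad\av b\ge-Ch\,(1+\av{e_0}),
\label{garding}
\end{equation}
where $C$ is a fixed multiple of the sum of finitely many $C_\alpha$. This follows from the version for bounded symbols by multiplying on both sides by the elliptic operator $\Op(\sqrt{1+e_0})$. We will also use the standard product formula and norm bound for compactly supported symbols \cite{zw,ds}.

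It is convenient to measure the energy from the bottom of each well. Let $\zeta$ be a smooth function equal to $1$ below $1/16$ and to $0$ above $1/8$, and put
\begin{equation}
E=e_\nu-\tfrac23\nu\,\mathrm{sgn}(y)\,\zeta(e_\nu).
\end{equation}
This is smooth, because $e_\nu\ge1/4$ at $y=0$. It vanishes to second order at $(y,\eta)=(\pm1,0)$. Hence
\begin{equation}
\{e_\nu,E\}=0,\quad E=e_0(1+O(\nu)),\quad \partial_\nu E=O(E),\quad \partial_\eta E=\eta(1+O(\nu)).
\label{Eprop}
\end{equation}

The friction changes $E$ at the rate $-\gamma\eta^2$, up to a small error. To average this over an oscillation we use two virial identities. Let
\begin{equation}
\sigma=\frac{y^2-1}{3y^2+1},\quad f_1=(y-\nu)\sigma,\quad f_2=\frac y3,\quad T_i=\eta^2-\{e_\nu,f_i\eta\}.
\end{equation}
Direct calculation gives
\begin{align}
T_1&=\Big(\frac12+\frac32\sigma^2+\nu\sigma'\Big)\eta^2+\frac{(y-\nu)^2(y^2-1)^2}{3y^2+1}\label{T1}\\
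&=e_0+\tfrac32\sigma^2\eta^2+\sigma W_0+O(\nu e_0),\label{T1b}\\
T_2&=\tfrac23\eta^2+\tfrac13yW_\nu'=\tfrac43E+O(1+E^{3/4}).\label{T2}
\end{align}
Thus $T_1\ge0$, and it vanishes only at the three equilibrium points.

We will use symbols of the form
\begin{equation}
b=F(E)+\gamma\big(F_1(E)f_1+F_2(E)f_2\big)\eta,\qquad F_1+F_2=F',
\label{b}
\end{equation}
where $F_1$ and $F_2$ are constant for large $E$, and $F_2$ vanishes near $E=0$. These functions may depend on $\tau$. Suppose that $|\gamma|\le C\Gamma$ and $|\dot\gamma|+|\delta|\le C\Gamma^2$ for some $\Gamma\le1$. Then $b=F+O(\Gamma E)$, and Eq.~(\ref{Eprop}) gives
\begin{equation}
Db=(\partial_\tau F)(E)-\gamma(F_1T_1+F_2T_2)+O\big(\Gamma|\nu|E+\Gamma^2(\sqrt E+E)\big).
\label{Db}
\end{equation}
Indeed, the second term combines the friction acting on $F$ with the Poisson bracket of the correction. The first error comes from the $\nu$-dependence of $E$. Every other term carries a factor $O(\Gamma^2)$ and is bounded using $|y\eta|+|\eta|+|yf_1|\le C(\sqrt E+E)$, together with $y^2\le C\sqrt E$ on the support of $F_2$. The constants in these errors are proportional to a bound on $F_i$, $F_i'$ and $\Gamma^{-1}\partial_\tau F_i$.

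\section{Decay of the Unstable Vacuum}

The friction has no effect on a classical field at rest at $\phi=0$. A quantum field leaves this point in a time of order $L=\ln(1/h)$, and we need this fact as an operator inequality. Logarithmic escape functions of the kind used below are known from the study of hyperbolic orbits, see for example Ref.~\cite{bz}. We give a direct proof, since we also need to control the dependence on the parameters. Put $z^2=\eta^2+(y-\nu)^2$.

\begin{lemma}
For small $h$ and $\nu$ there is a self-adjoint operator $A$ such that
\begin{equation}
\frac ih[H,A]\ge1-C_0L\,\Op(z^2),
\label{escape}
\end{equation}
\begin{equation}
\|A\|\le CL,\qquad \|h\partial_hA\|+\|\partial_\nu A\|+h^{-1}\|[y^2,A]\|\le Ch^{-1/2},
\label{Abounds}
\end{equation}
with constants independent of $h$ and $\nu$.
\end{lemma}

\noindent\emph{Proof.}
The maximum of $W_\nu$ is non-degenerate, with $W_\nu''(\nu)=\nu^2-1$. So there is a fixed open interval $\mathcal I$ around $0$ and a real function $\Sigma\in C_c^\infty(\mathbb R)$, smooth in $\nu$, such that $S=\Sigma'$ obeys
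\begin{equation}
S^2/2=W_\nu(\nu)-W_\nu,\qquad 3/4\le S'\le5/4\qquad\text{on }\mathcal I .
\end{equation}
Choose a real $\chi\in C_c^\infty(\mathcal I)$ equal to $1$ near $0$, and define
\begin{equation}
\xi_\pm=\hat\eta\pm S=e^{\mp i\Sigma/h}\hat\eta\,e^{\pm i\Sigma/h},\qquad
\ell(\xi)=\frac12\ln\frac{h+\xi^2}{1+\xi^2},\qquad \ell_1(\xi)=\xi\ell'(\xi).
\end{equation}
We have $|\ell|\le L/2$, $0\le\ell_1\le1$ and $|\ell'|+|\ell_1'|\le Ch^{-1/2}$. We take
\begin{equation}
A=60\,\chi B\chi,\qquad B=\ell(\xi_+)-\ell(\xi_-).
\end{equation}

For $\xi=\xi_\pm$ we have $e^{-ity}\xi e^{ity}=\xi+ht$. By Fourier decomposition, every $g\in C_c^\infty$ therefore obeys
\begin{equation}
\|[g(y),\ell(\xi)]\|+\|[g(y),\ell_1(\xi)]\|\le C_g\sqrt h .
\label{comm}
\end{equation}
Now write $\ell(\xi_\pm)=e^{\mp i\Sigma/h}\ell(\hat\eta)e^{\pm i\Sigma/h}$. Applying $h\partial_h$ to the middle factor gives a bounded operator. Applying $h\partial_h$ or $\partial_\nu$ to the phases gives $h^{-1}$ times a commutator of the type (\ref{comm}). In $[y^2,A]$ we may cut off $y^2$ outside $\mathcal I$. This proves Eq.~(\ref{Abounds}).

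On $\mathcal I$, the operator $H$ differs by a constant from
\begin{equation}
\tilde H=\tfrac12(\hat\eta^2-S^2)=\tfrac12\xi_\pm^2\mp\tfrac12(S\xi_\pm+\xi_\pm S).
\end{equation}
For one Fourier mode of $S$ we have
\begin{align}
-\frac{i}{2h}\big[e^{ity}\xi+\xi e^{ity},\ell(\xi)\big]
&=ite^{ity}\int_0^1\Big(\xi+\frac{ht}{2}\Big)\ell'(\xi+\theta ht)\,d\theta\nonumber\\
&=ite^{ity}\ell_1(\xi)+O(t^2\sqrt h).
\end{align}
We sum over the modes and use Eq.~(\ref{comm}). For a normalized $\psi$ and $\tilde\psi=\chi\sqrt{S'}\,\psi$, this gives
\begin{equation}
\Big\langle\chi\,\frac ih[\tilde H,B]\,\chi\Big\rangle=\sum_\pm\langle\tilde\psi,\ell_1(\xi_\pm)\tilde\psi\rangle+O(\sqrt h).
\label{core}
\end{equation}

We bound this sum by the uncertainty principle. The unitary operators $U_\pm=\exp(i\xi_\pm/\sqrt h)$ act as
\begin{equation}
U_\pm\tilde\psi(y)=e^{\pm i[\Sigma(y+\sqrt h)-\Sigma(y)]/h}\,\tilde\psi(y+\sqrt h).
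\end{equation}
So $[U_+,U_-]\tilde\psi(y)=-2i\sin\Theta(y)\,\tilde\psi(y+2\sqrt h)$, where $h\Theta$ is the second difference of $\Sigma$ with step $\sqrt h$. Wherever $\tilde\psi(y+2\sqrt h)\ne0$, we have $\Theta\in[3/4,5/4]$ and hence $2\sin\Theta\ge1$. It follows that
\begin{equation}
\|\tilde\psi\|\le\|[U_+-1,U_--1]\tilde\psi\|\le2\sum_\pm\|(U_\pm-1)\tilde\psi\|.
\end{equation}
As $|e^{i\xi/\sqrt h}-1|^2\le5\xi^2/(h+\xi^2)\le5(\ell_1(\xi)+\xi^2)$, we get
\begin{equation}
\sum_\pm\langle\tilde\psi,\ell_1(\xi_\pm)\tilde\psi\rangle\ge\frac{\|\tilde\psi\|^2}{40}-\sum_\pm\|\xi_\pm\tilde\psi\|^2\ge\frac{3}{160}-C\av{z^2}-Ch^2 .
\label{unc}
\end{equation}
In the last step we used $S(\nu)=0$ and $\chi^2S'\ge3/4-C(y-\nu)^2$.

The remaining part of $\av{\frac ih[H,\chi B\chi]}$ is $2\,\mathrm{Re}\langle\hat\eta\psi,\chi'B\chi\psi\rangle+O(hL)$. We move $\chi'$ through $B$ by Eq.~(\ref{comm}) and use $|\chi'|\le C|y-\nu|$. This bounds it by $CL\av{z^2}+C\sqrt h$. Since $3/160>1/60$, Eqs.~(\ref{core}) and (\ref{unc}) give Eq.~(\ref{escape}) for small $h$. \hfill$\Box$

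\medskip
We now follow the state over $a_1\le a\le a_*/2$, where $a_1\ge a_0$ is a large constant independent of $\Lambda$. In this interval $m\asymp a$, $m'\asymp1$ and $m''=O(1/a)$. So
\begin{equation}
h\asymp a^{-3},\qquad\gamma\asymp a^{-2},\qquad|\dot\gamma|+|\delta|\le C\gamma^2,\qquad\nu=O(1/a),\qquad\dot L=\gamma .
\label{sizes}
\end{equation}
The argument of Eq.~(\ref{energy}), applied to the fixed interval $[a_0,a_1]$, shows that $\av{e_0}$ at $a_1$ is bounded uniformly in $\Lambda$.

Let $\epsilon=10^{-3}$. In Eq.~(\ref{T1b}) we have $\sigma\to0$ as $e_0\to0$, and $\sigma W_0\ge-1/4$ everywhere. So we can choose $\chi_1\in C_c^\infty(0,\infty)$ with $0\le\chi_1\le1$ such that, for small $\nu$,
\begin{equation}
T_1\ge(1-\epsilon)E\qquad\text{wherever }\chi_1(E)\ne1 .
\label{outside}
\end{equation}
The support of $\chi_1(E)$ is compact and avoids the minima. On it, Eq.~(\ref{T1}) gives $T_1\ge cz^2$. Also $|E-1/4|\le C(z^2+\nu^2)$ there. So we can fix $M$ such that, on this support,
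\begin{equation}
MT_1\ge C_0z^2+|E-\tfrac14|-C\nu^2 .
\label{inside}
\end{equation}
With $\Delta(E)=\sqrt{(E-1/4)^2+L^{-2}}$, we define
\begin{equation}
F(E)=E\exp\Big(M\int_0^E\frac{\chi_1(t)^2}{\Delta(t)}\,dt\Big),\qquad G=\chi_1(E)\sqrt{\frac{F(E)}{L\,\Delta(E)}} .
\end{equation}
Then $E\le F\le CL^{2M}E$, $|\partial_LF|\le2MF/L$ and $G^2\le F$. Every seminorm of these symbols is bounded by a power of $L$, which we write as $L^C$. By Eq.~(\ref{sizes}), such powers multiplied by $h$, $\gamma$ or $\nu$ are small once $a_1$ is large.

The function $F$ is steep near the energy of the maximum, and this compensates for the factor $L$ in Eq.~(\ref{escape}). In fact, Eqs.~(\ref{outside}) and (\ref{inside}) give
\begin{align}
F'T_1+G^2(1-C_0Lz^2)&=F\left[\frac{T_1}{E}+\frac{\chi_1^2}{\Delta}\Big(MT_1-C_0z^2+\frac1L\Big)\right]\nonumber\\
&\ge F\left[\frac{T_1}{E}+\chi_1^2\,(1-C\nu^2L)\right]\ge(1-\epsilon)F .
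\label{key}
\end{align}
Let $b$ be given by Eq.~(\ref{b}) with $F_1=F'$ and $F_2=0$. We use Eq.~(\ref{Db}) with $\Gamma=\gamma$. We have $\gamma L^C\sqrt E\le\epsilon E/2+C\gamma^2L^{2C}$ and $\gamma^2\asymp h^{4/3}$, so for large $a_1$
\begin{equation}
Db\le\gamma\,(-F'T_1+\epsilon F+h).
\label{Db1}
\end{equation}

Next let $\hat G=\Op(G)$. As $\{e_\nu,G\}=0$, the Heisenberg derivative of $\hat G$ has norm at most $\gamma L^C$. By Eq.~(\ref{Abounds}), that of $A$ is $\frac ih[H,A]+O(\gamma h^{-1/2})$, and $\gamma h^{-1/2}\asymp a^{-1/2}$ is small. The term containing $\dot\gamma$ is at most $C\gamma^2L\|\hat G\psi\|^2$. Lemma 1 and the product formula therefore give
\begin{align}
\frac{d}{d\tau}\av{\gamma\hat GA\hat G}
&\ge\gamma\big\langle\hat G\big(1-\epsilon-C_0L\,\Op(z^2)\big)\hat G\big\rangle-\gamma^2L^C\|\hat G\psi\|\nonumber\\
&\ge\gamma\av{G^2(1-2\epsilon-C_0Lz^2)}-\gamma hL^C .
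\label{DA}
\end{align}
Put $Y=\av b-\gamma\av{\hat GA\hat G}$. We combine Eqs.~(\ref{moyal}), (\ref{key}), (\ref{Db1}) and (\ref{DA}), and apply Eq.~(\ref{garding}) to the resulting inequality between symbols. This gives
\begin{equation}
\frac{dY}{dL}\le-(1-4\epsilon)\av F+hL^C(1+\av{e_0}).
\end{equation}
Equation (\ref{garding}) also gives
\begin{equation}
0\le\av{e_0}\le3\av F+hL^C,\qquad|Y-\av F|\le\epsilon\av F+hL^C .
\end{equation}
Thus $dY/dL\le-(1-6\epsilon)Y+e^{-L}L^C$. On integrating, we find $\av{e_0}\le Ch^{0.99}$ throughout the interval. In particular,
\begin{equation}
\av{e_0}\le Ck^{-2.97}\qquad\text{at }a=a_*/2 .
\label{middle}
\end{equation}
So every allowed initial state has settled near the two minima by the middle of the barrier. In the next section we will show that it stays there until the wells are about to merge.

\section{Approach to the Turning Point}

Let $t=a_*-a$, and consider $X_0k^{-1/3}\le t\le a_*/2$, where $X_0$ is a large constant. By Eq.~(\ref{factor}), $m^2\asymp kt$. The assumptions of Eq.~(\ref{Db}) hold with $\Gamma=1/(mt)$, and
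\begin{equation}
\Gamma^2\asymp\frac{1}{kt^3},\qquad h\asymp(kt)^{-3/2}\le C\Gamma,\qquad m|\gamma|\le\frac{3}{2t}+\frac{C}{a_*}.
\label{sizes2}
\end{equation}
Here $\Gamma\le CX_0^{-3/2}$ is small, while $h$ and $\nu$ tend to zero uniformly as $\Lambda\to0$. The friction becomes negative in this interval, so we need an upper bound on the growth of the energy.

By Eqs.~(\ref{T1b}) and (\ref{T2}), we have $0\le T_1\le7E/5$ for small $E$, and $0\le T_2\le7E/5$ for large $E$. Choose smooth functions $\zeta_1(E)$ and $\zeta_2(E)$ with values in $[0,1]$ and with disjoint supports in these two ranges. We take $\zeta_1=1$ near zero and $\zeta_2=1$ near infinity. We now define a new function $F$ by
\begin{equation}
EF'=(\zeta_1+\zeta_2)F,\qquad F=E\ \text{ near }E=0,
\end{equation}
and take $b$ from Eq.~(\ref{b}) with $F_i=\zeta_iF/E$. Then $b\asymp F\asymp e_0$ and $0\le F_1T_1+F_2T_2\le7F/5$. Since $\frac75\cdot\frac32=2.1$, Eqs.~(\ref{Db}) and (\ref{sizes2}) give, for large $X_0$ and small $\Lambda$,
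\begin{equation}
m\,Db\le\Big(\frac{2.15}{t}+\frac{C}{a_*}\Big)b+\frac{C\Gamma^2}{t}.
\end{equation}
Both sides have seminorms $O(1/t)$. So Eqs.~(\ref{moyal}) and (\ref{garding}) give $0\le\av{e_0}\le C\av b+C'h$ and
\begin{equation}
\frac{d\av b}{da}\le\Big(\frac{11}{5t}+\frac{C}{a_*}\Big)\av b+\frac Ct\Big(\frac{1}{kt^3}+\frac{1}{(kt)^{3/2}}\Big).
\end{equation}
We multiply by $t^{11/5}e^{-Ca/a_*}$ and integrate from $a_*/2$. By Eq.~(\ref{middle}), the initial value contributes $O(k^{-0.77})$. The two source terms contribute $O(k^{-1}t^{-4/5})$ and $O(k^{-4/5})$. Hence
\begin{equation}
\av{e_0}\le C\Big(k^{-0.77}\,t^{-11/5}+\frac{1}{kt^3}\Big).
\end{equation}
Now $11/15<0.77$. So for each fixed $X\ge X_0$,
\begin{equation}
\limsup_{\Lambda\to0}\,\av{e_0}\le CX^{-3}\qquad\text{at }a=a_*-Xk^{-1/3},
\label{entry}
\end{equation}
with $C$ independent of $X$ and of the initial state. This is the only information about the earlier history that we will need.

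\section{Number of Universes}

Near the turning point we put
\begin{equation}
x=k^{1/3}(a-a_*),\qquad\phi=k^{1/3}\sqrt{2/\lambda_4}\;u,\qquad\hbar=\frac{\lambda_4}{2k},\qquad w=-i\hbar\partial_u .
\end{equation}
The effective Planck constant $\hbar$ tends to zero with $\Lambda$, and in this section symbols are quantized with it. The evolution is $i\hbar\partial_x\Phi=K_\Lambda\Phi$, where
\begin{equation}
K_\Lambda=\tfrac12\big(w^2+\Omega(x)u^2+u^4\big)+\beta u^3,\qquad\Omega=k^{-2/3}\omega^2 .
\end{equation}
The constant $\beta$ is $O(k^{-1/3})$. By Eq.~(\ref{factor}), $\Omega(x)\to x$ together with its derivatives on bounded intervals. The limiting Hamiltonian $K=(w^2+xu^2+u^4)/2$ generates the second Painlev\'e equation
\begin{equation}
u_{xx}+xu+2u^3=0 .
\label{P2}
\end{equation}

We use the following theorem of Its and Kapaev \cite{ik}, with the direction of $x$ reversed. Each non-zero real solution of Eq.~(\ref{P2}) is determined by a non-zero complex number $Z$, and $-u$ corresponds to $-Z$. As $x\to+\infty$,
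\begin{equation}
u=\alpha x^{-1/4}\sin\big(\tfrac23x^{3/2}+\tfrac34\alpha^2\ln x+\mathrm{const}\big)+o(x^{-1/4}).
\label{IK1}
\end{equation}
As $x=-X\to-\infty$, the solution tends to zero if $Z$ is real. Otherwise
\begin{equation}
\pm u=\sqrt{X/2}+\rho\,(2X)^{-1/4}\cos\big(\tfrac{2\sqrt2}{3}X^{3/2}-\tfrac32\rho^2\ln X+\mathrm{const}\big)+o(X^{-1/4}).
\label{IK2}
\end{equation}
The amplitudes are
\begin{equation}
\alpha^2=\frac1\pi\ln(1+|Z|^2),\qquad\rho^2=\frac1\pi\ln\frac{1+|Z|^2}{2|\mathrm{Im}\,Z|}.
\label{IK3}
\end{equation}

Take any sequence $\Lambda\to0$ and any sequence of initial states obeying Eq.~(\ref{init}). It is enough to prove Eq.~(\ref{main}) along a subsequence. At $x=-X$, the variables $y$ and $\eta$ of Section 4 are affine functions of $u$ and $w$. They converge to $\sqrt{2/X}\,u$ and $\sqrt2\,X^{-1}(w+u/2X)$. So $e_0$ converges, coefficient by coefficient, to
\begin{equation}
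e^{(X)}=\frac{1}{X^2}\left[\Big(w+\frac{u}{2X}\Big)^2+\Big(u^2-\frac X2\Big)^2\right].
\end{equation}
Equation (\ref{entry}) then bounds $\av{w^2+u^4}$ at $x=-X_0$. The identity
\begin{equation}
\frac{d}{dx}\av{K_\Lambda}=\frac{\Omega_x}{2}\av{u^2}
\label{dK}
\end{equation}
extends this bound to every bounded interval of $x$.

We pass to a subsequence along which, at $x=0$, the value $\av K$ converges and the Wigner functions converge weakly \cite{zw}. The Husimi functions are probability densities with the same limit, and the moments that we use agree with those of the Wigner functions up to $O(\hbar)$. So the bound on $\av{w^2+u^4}$ shows that the limit is a probability measure $\mu$. We regard it as a measure on the real solutions of Eq.~(\ref{P2}).

If a compactly supported symbol is transported by the flow of $K$, the Moyal expansion shows that the derivative of its expectation value tends to zero. Hence the Wigner functions converge at every $x$ to the distribution of $(u(x),u_x(x))$ under $\mu$. The expectation values of $u^2$ and $uw$ also converge, since these functions grow more slowly than $w^2+u^4$. By Fatou's lemma and Eq.~(\ref{entry}),
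\begin{equation}
0\le\int e^{(X)}d\mu\le\limsup\,\av{e^{(X)}}\le CX^{-3},\qquad X\ge X_0 .
\label{mu}
\end{equation}

We multiply Eq.~(\ref{mu}) by $X^{1/2}$ and integrate over $X$. This shows that $\mu$-almost every solution obeys
\begin{equation}
\int_{X_0}^\infty X^{-3/2}\big(u(-X)^2-X/2\big)^2\,dX<\infty .
\end{equation}
The integral diverges if $u(-X)\to0$. By Eq.~(\ref{IK2}), it diverges logarithmically if $\rho\ne0$. So $\rho=0$, and Eq.~(\ref{IK3}) forces $Z=\pm i$. Thus $\mu$ is carried by two solutions $\pm u_*$, for which $\alpha^2=\ln2/\pi$. Along them $dK/dx=u_*^2/2$, and Eq.~(\ref{IK1}) gives
\begin{equation}
\lim_{x\to\infty}\frac{K}{\sqrt x}=\frac{\alpha^2}{2}=\frac{\ln2}{2\pi}\equiv I_* .
\label{Istar}
\end{equation}

We must also check that no energy is carried by a part of the state with vanishing probability. Comparing Eq.~(\ref{dK}) with its classical version shows that $\lim\av K-\int K\,d\mu$ exists at every $x$ and is independent of $x$. At $x=-X$, the function $K-X^2e^{(X)}/2$ is a linear combination of $1$, $u^2$ and $uw$, whose expectation values converge to their integrals. So by Eq.~(\ref{mu}) the difference is $O(1/X)$. As $X$ is arbitrary, it vanishes, and
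\begin{equation}
\av K\to\int K\,d\mu\qquad\text{at every }x .
\label{nodefect}
\end{equation}

It remains to evolve from $x=+X$ to $a=\infty$, and for this we return to the frame of Section 3. By Eq.~(\ref{Jorig}), the symbol $j$ of $\hbar J$ at $x=X$ converges to
\begin{equation}
X^{-1/2}\Big(K+\frac{uw}{4X}+\frac{u^2}{32X^2}\Big).
\end{equation}
Let $I_X$ be the value of this function on $\pm u_*$. Equations (\ref{IK1}) and (\ref{Istar}) give $I_X\to I_*$ as $X\to\infty$. By Eq.~(\ref{nodefect}), $\hbar\av J\to I_X$ at $x=X$. Equations (\ref{Jbound}) and (\ref{R}) then give $\limsup\hbar N\le I_X\exp(CX^{-3/2})$ for every large $X$. Hence
\begin{equation}
\limsup_{\Lambda\to0}\hbar N\le I_* .
\label{upper}
\end{equation}

To find the distribution, we use $Q=\sqrt\hbar\,y$ and $P=-i\hbar\partial_Q$. In these variables the Hamiltonian has the symbol $\omega j+vv''Q^2/2$, where
\begin{equation}
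j=\frac{P^2+Q^2}{2}+\beta_3Q^3+\beta_4Q^4,\qquad\beta_3=\frac{\lambda_3}{3\sqrt\hbar\,\omega^{5/2}},\qquad\beta_4=\frac{k}{2\omega^3}.
\end{equation}
For $x\ge X$ and small $\Lambda$, we have $j\ge(P^2+Q^2)/4$. Both $|\beta_3|$ and $\beta_4$ decrease to zero as $a$ grows. At $x=X$ they are $O(k^{-1/3})$ and $O(X^{-3/2})$, respectively. Let $\varphi\in C_c^\infty(\mathbb R)$. The symbol $\varphi(j)$ has support in a fixed compact set, and its Poisson bracket with $j$ vanishes. So the Moyal expansion gives
\begin{equation}
\Big|\frac{d}{da}\av{\varphi(j)}\Big|\le C_\varphi\Big(|\beta_3'|+|\beta_4'|+|vv''|+\hbar^2\omega(|\beta_3|+\beta_4)\Big).
\end{equation}
The last term is at most $C\hbar\,\omega^{-3/2}$, and Eq.~(\ref{factor}) gives $\int_{a_*}^\infty\omega^{-3/2}da\le C$. Using Eq.~(\ref{R}), we see that the total change of $\av{\varphi(j)}$ after $x=X$ is at most $C_\varphi X^{-3/2}+o(1)$.

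At $x=X$ the value $\av{\varphi(j)}$ tends to $\varphi(I_X)$. As $a\to\infty$, the operator $\Op(\varphi(j))$ tends in norm to $\Op(\varphi((P^2+Q^2)/2))$. By the semiclassical functional calculus \cite{ds}, this equals $\varphi(\hbar J_0)+O(\hbar)$. We let first $\Lambda\to0$ and then $X\to\infty$, and obtain
\begin{equation}
\sum_nP_n\,\varphi(\hbar n)\to\varphi(I_*).
\end{equation}
Thus $\hbar n\to I_*$ in probability. Finally,
\begin{equation}
\sum_nP_n|\hbar n-I_*|=(\hbar N-I_*)+2\sum_nP_n\max(I_*-\hbar n,0).
\end{equation}
The last sum tends to zero, since its terms involve a bounded continuous function vanishing at $I_*$. By Eq.~(\ref{upper}), the left side therefore tends to zero. By Eq.~(\ref{k}),
\begin{equation}
\frac{I_*}{\hbar}=\frac{k\ln2}{\pi\lambda_4}=N_*(1+O(\Lambda)),
\end{equation}
and this proves Theorem 2.

\section{Conclusion}

We have shown that the interacting third quantized Ho\v{r}ava-Lifshitz model has a unitary evolution to out states, and that any stable polynomial interaction reduces the number of universes from an exponential to at most a power of $1/\Lambda$. For cubic and quartic interactions the number is asymptotic to $2\ln2/(\pi\lambda_4\sqrt\Lambda)$, both in the mean and in probability.

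The interacting multiverse differs from the free one in more than its size. A free Gaussian vacuum evolves into a squeezed state, whose number distribution is as wide as its mean and depends on which vacuum was chosen. With the interaction the distribution is narrow. Its position is independent of the vacuum and of the couplings $r$ and $s$, which contain the ultraviolet corrections to general relativity.

The result also bears on the cosmological constant. Suppose that small positive values of $\Lambda$ are weighted by $N\,d\Lambda$, with the other couplings held fixed. The free weight (\ref{free}) is not integrable at $\Lambda=0$, and so it selects that value. The interacting weight behaves as $\Lambda^{-1/2}d\Lambda$, which is integrable. So in this model the counting of universes does not drive the cosmological constant to zero.

Our proofs apply to the minisuperspace model of Ref.~\cite{faizal}, with no matter fields and with interactions that are local in $a$ and have constant couplings. The coupling $\lambda_4$ may be arbitrarily small, but it is held fixed as $\Lambda\to0$. For interactions of degree higher than four we have proved only the bound of Theorem 1. It would be interesting to find the exact growth for them, and to include a homogeneous matter field, which would make the third quantized theory a two dimensional field theory.

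\end{document}
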